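\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title{Disjoint pairs in set systems: a short proof of the optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short elementary proofs of the theorems of Hunter, Milojevi\'c, Sudakov and Tomon on the Daykin--Erd\H{o}s problem.
\begin{itemize}
\item They showed that $m\geq 2^{(1/2+\delta)n}$ subsets of $[n]$ form at most $m^{2-\Omega(\delta/\log(1/\delta))}$ disjoint pairs, and they found the largest density of disjoint pairs between two families of size $\Theta(n^d2^{n/2})$. We derive both results from one inequality, whose proof needs only induction on $n$, convexity and Cauchy--Schwarz.
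\item Using the Polynomial Freiman--Ruzsa theorem, they also showed that $m\leq 2^{(1/2+o(1))n}$ whenever a constant fraction of the pairs have the same intersection size. A second induction improves this to $m\leq n^{O(1)}2^{n/2}$, with no additive combinatorics.
\end{itemize}
\end{abstract}

\section{Introduction}

Many questions in Extremal Set Theory ask how the size of a family constrains the intersections of its members. The following one goes back to Daykin and Erd\H{o}s in the early 1980s, see \cite{AF85,Guy83}.

\begin{problem}[Daykin, Erd\H{o}s]
How many disjoint pairs can a family of $m$ subsets of $[n]$ have?
\end{problem}

The threshold for having quadratically many such pairs lies near $m=2^{n/2}$. Alon and Frankl \cite{AF85} proved that $m=2^{(1/2+\delta)n}$ sets form only $O(m^{2-\delta^2/2})$ disjoint pairs, and in the other direction they gave the following example.

\medskip
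\noindent\textbf{Construction 1.} Split $[n]$ into halves $X$ and $Y$. Put a set in $\cA$ if it has at most $d$ elements in $X$, and put it in $\cB$ if it has at most $d$ elements in $Y$.
\medskip

At least a $2^{-2d}$ fraction of the pairs in $\cA\times\cB$ are disjoint. For a suitable $d=\Theta(\delta n/\log(1/\delta))$, the family $\cA\cup\cB$ has about $2^{(1/2+\delta)n}$ members. (We write $\log$ for the binary logarithm.) Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} proved that this example has the right dependence on $\delta$. Our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{HMST}}]\label{thm:coarse}
For some absolute constant $c>0$, all $n\geq 1$ and all $\delta\in(0,1/2)$, every family $\cF\subseteq 2^{[n]}$ with $m\geq 2^{(1/2+\delta)n}$ members has at most $m^{2-\frac{c\delta}{\log(1/\delta)}}$ disjoint pairs.
\end{theorem}

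Close to the threshold, the answer is best stated for two families. Let $\rho(\cA,\cB)$ be the fraction of pairs in $\cA\times\cB$ that are disjoint, with $\rho(\cA,\cB)=0$ if one of the families is empty. For fixed $d$, Construction 1 has $|\cA||\cB|=\Theta_d(n^{2d}2^n)$. Alon, Das, Glebov and Sudakov \cite{ADGS15} showed that $|\cA||\cB|=n^{2d}2^n$ forces $\rho(\cA,\cB)\leq 2^{-d/150}$, and the correct exponent was found in \cite{HMST}.

\begin{theorem}[{\cite[Theorem 1.3]{HMST}}]\label{thm:fine}
Fix $d>0$ and $c_d>0$. As $n\to\infty$, all families $\cA,\cB\subseteq 2^{[n]}$ with $|\cA||\cB|\geq c_dn^{2d}2^n$ satisfy $\rho(\cA,\cB)\leq(1+o(1))2^{-2d}$.
\end{theorem}

There are two proofs of Theorem~\ref{thm:coarse} in \cite{HMST}. One builds two maximal sequences of sets and cleans the disjointness graph three times. The other, which also gives Theorem~\ref{thm:fine}, combines dependent random choice with an entropy bound for random unions. We obtain both theorems by choosing $k$ in the following inequality.

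\begin{theorem}\label{thm:main}
There is an absolute constant $C\geq 2$ such that for every real $k\geq 2$ and all $\cA,\cB\subseteq 2^{[n]}$,
\[\rho(\cA,\cB)^k\,|\cA||\cB|\leq \big(2+C2^{-k}\big)^n.\]
\end{theorem}

The closest earlier argument is that of Alon, Das, Glebov and Sudakov \cite[Section 2]{ADGS15}, written in the equivalent language of comparable pairs. From it we take the plan of splitting both families at one element, reducing to an inequality in two variables, and ordering these variables by symmetry. In our notation, they work with $k=300\log n$, and their two-variable inequality \cite[Lemma 2.2]{ADGS15} corresponds to the base $2+2^{1-k/300}$. Its proof analyses stationary points and uses the mean value theorem twice.

We make two changes. First, $k$ stays fixed during the induction. This removes the separate entropy argument that \cite{ADGS15} needs for densities close to $1$, and it makes the whole range of $\delta$ accessible. (After this change, their lemma would be strong enough for Theorem~\ref{thm:coarse}, though not for Theorem~\ref{thm:fine}.) Second, we apply convexity before using the induction hypothesis. This replaces the calculus by one use of Cauchy--Schwarz, and it gives the error term $2^{-k}$ on which Theorem~\ref{thm:fine} depends. The next example shows that this error term has the right order.

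\medskip
\noindent\textbf{Construction 2.} Let $\cA=\binom{[n]}{s}$ and $\cB=2^{[n]}$.
\medskip

Here $\rho(\cA,\cB)^k|\cA||\cB|=2^{n-ks}\binom ns$. These $n+1$ numbers sum to $(2+2^{1-k})^n$, so the base in Theorem~\ref{thm:main} cannot be smaller than $2+2^{1-k}$.

\subsection{Nonzero intersections}

Suppose now that $|\cA|=|\cB|=m$ and that a constant fraction of the pairs in $\cA\times\cB$ meet in exactly $\lambda$ elements. By \cite[Theorem 1.5]{HMST}, we still have $m\leq 2^{(1/2+o(1))n}$. That proof goes through approximate duality, and thus through the Polynomial Freiman--Ruzsa theorem \cite{GGMT}, and it gives $|\cA||\cB|\leq 2^{n+O(n/\log n)}$. An analogue of Theorem~\ref{thm:main} for exponential sums gives a stronger bound directly.

\begin{theorem}\label{thm:nonzero}
Let $n\geq 2$ and $\lambda$ be integers, let $c\in(0,1]$, and let $\cA,\cB\subseteq 2^{[n]}$. If $|A\cap B|=\lambda$ for at least $c|\cA||\cB|$ pairs $(A,B)\in\cA\times\cB$, then
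\[|\cA||\cB|\leq e\cdot 2^n\,n^{64c^{-2}\ln(2/c)}.\]
\end{theorem}

For fixed $\lambda\geq 1$, Construction 2 with $s=2\lambda$ has $c=\binom{2\lambda}{\lambda}4^{-\lambda}=\Theta(\lambda^{-1/2})$ and $|\cA||\cB|=\Theta_\lambda(2^nn^{2\lambda})$. So the exponent of $n$ is optimal up to a factor $O(\ln(2/c))$. When $|\cA||\cB|$ exceeds $2^n$ by an exponential factor, anti-concentration of the related inner product on $\{\pm1\}^n$ was established earlier by Rao and Yehudayoff \cite{RY}, who also estimate a characteristic function.

\medskip
\noindent\textbf{Organization.} Section~\ref{sect:disjoint} contains the complete proofs of Theorems~\ref{thm:coarse}, \ref{thm:fine} and \ref{thm:main}. Theorem~\ref{thm:nonzero}, which is not needed for them, is proved in Section~\ref{sect:nonzero}. Section~\ref{sect:open} states a remaining question.

\section{Optimal bounds for disjoint pairs}\label{sect:disjoint}

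The idea is as follows. In a disjoint pair $(A,B)$, the element $n$ lies in neither set, only in $B$, or only in $A$. A naive induction therefore loses a factor of $3$ per element, while we can afford little more than $2$. To do better, we treat all pairs with $n\in A$ as a single class. If a fraction $b$ of the sets in $\cB$ avoid $n$, then the density of disjoint pairs in this class carries an extra factor $b$, which becomes tiny when raised to a high power. This fails only if $b$ is close to $1$. But then, by symmetry, we may assume that $n$ is rare in both families, and deleting it costs less than a factor of $2$.

We begin with the numerical form of this dichotomy.

\begin{lemma}\label{lemma:numerical}
There is an absolute constant $C\geq 2$ such that for all $k\geq 2$ and $0\leq b\leq a\leq 1$, the number
\[S=\sqrt{ab}+\sqrt{a(1-b)}+\sqrt{(1-a)b^{k-1}}\]
satisfies $S^2\leq 2+C2^{-k}$.
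\end{lemma}

\begin{proof}
We may assume that $S^2>2$. As $1-a\leq 1-b$, we have $1.4<S\leq 1+2\sqrt{1-b}$, and so $b<0.96$. Write $b=(1+t)/2$. Cauchy--Schwarz with the unit vector $(\sqrt a,\sqrt{1-a})$ gives
\[2<S^2\leq\big(\sqrt b+\sqrt{1-b}\big)^2+b^{k-1}=1+\sqrt{1-t^2}+b^{k-1}\leq 2-\frac{t^2}{2}+b^{k-1}.\]
Hence $t^2<2\cdot 0.96^{k-1}$, which implies $t<2\cdot 0.98^k$. The same display now yields
\[S^2-2\leq b^{k-1}=2^{1-k}(1+t)^{k-1}\leq 2^{1-k}\exp\big(2k\cdot 0.98^k\big).\]
Since $k\cdot 0.98^k$ is bounded, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Phi(\cA,\cB)=\rho(\cA,\cB)^{k/2}\sqrt{|\cA||\cB|}$. We show by induction on $n$ that $\Phi(\cA,\cB)\leq(2+C2^{-k})^{n/2}$. This is clear if $n=0$ or if one of the families is empty. Otherwise, define the subfamilies of $2^{[n-1]}$
\begin{equation}\label{eq:split}
\cA_0=\{A\in\cA: n\notin A\},\qquad \cA_1=\{A\setminus\{n\}: n\in A\in\cA\},
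\end{equation}
and define $\cB_0,\cB_1$ likewise. Let $a=|\cA_0|/|\cA|$, $b=|\cB_0|/|\cB|$ and $\rho_{ij}=\rho(\cA_i,\cB_j)$. By symmetry, assume that $b\leq a$. Two disjoint sets cannot both contain $n$, so
\[\rho(\cA,\cB)=ab\cdot\rho_{00}+a(1-b)\cdot\rho_{01}+(1-a)\cdot(b\rho_{10}).\]
The weights $ab$, $a(1-b)$ and $1-a$ sum to $1$. Thus, by the convexity of $x\mapsto x^{k/2}$,
\[\rho(\cA,\cB)^{k/2}\leq ab\,\rho_{00}^{k/2}+a(1-b)\,\rho_{01}^{k/2}+(1-a)b^{k/2}\,\rho_{10}^{k/2}.\]
After multiplication by $\sqrt{|\cA||\cB|}$, this reads
\[\Phi(\cA,\cB)\leq\sqrt{ab}\;\Phi(\cA_0,\cB_0)+\sqrt{a(1-b)}\;\Phi(\cA_0,\cB_1)+\sqrt{(1-a)b^{k-1}}\;\Phi(\cA_1,\cB_0).\]
Each value of $\Phi$ on the right is at most $(2+C2^{-k})^{(n-1)/2}$ by induction, and the coefficients sum to at most $(2+C2^{-k})^{1/2}$ by Lemma~\ref{lemma:numerical}.
\end{proof}

It remains to choose $k$. As $2+x\leq 2^{1+x}$ for $x\geq 0$, Theorem~\ref{thm:main} implies
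\begin{equation}\label{eq:main}
\rho(\cA,\cB)^k\,|\cA||\cB|\leq 2^{(1+C2^{-k})n}\qquad\text{for all }k\geq 2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:coarse}]
Let $\rho=\rho(\cF,\cF)$ and $k=\log(C/\delta)\geq 2$. Since $1+\delta\leq(1/2+\delta)(2-\delta)$, inequality \eqref{eq:main} gives $\rho^km^2\leq 2^{(1+\delta)n}\leq m^{2-\delta}$. So $\cF$ has at most $\rho m^2\leq m^{2-\delta/k}$ disjoint pairs. Finally, $k\leq(1+\log C)\log(1/\delta)$, and we may take $c=1/(1+\log C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
For $n\geq 4$, inequality \eqref{eq:main} with $k=\log n$ gives $\rho(\cA,\cB)^{\log n}\,c_dn^{2d}\leq 2^C$. That is,
\[\rho(\cA,\cB)\leq(2^C/c_d)^{1/\log n}\,2^{-2d}=(1+o(1))2^{-2d}.\qedhere\]
\end{proof}

In the same way, if $\rho(\cA,\cB)\geq 2^{-\theta n}$ with $\theta\in(0,1)$, then the choice $k=\log(4/\theta)$ gives
\[|\cA||\cB|\leq 2^{n(1+\theta\log(1/\theta)+O(\theta))}.\]
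This is the general estimate \cite[Theorem 3.3]{HMST}, without its error term $O(\sqrt{\theta n\log n})$ in the exponent.

\medskip
\noindent\textbf{Remark.} For integer $k$, Theorem~\ref{thm:main} has another explanation, which rests on two much deeper results and is not used here. The hypercube $Q_k$ has $kM$ edges and two vertex classes of size $M=2^{k-1}$. Count the maps that send one class to $\cA$, the other to $\cB$, and all edges to disjoint pairs. By Hatami's theorem \cite{Hatami} that $Q_k$ satisfies Sidorenko's inequality, there are at least $\rho(\cA,\cB)^{kM}(|\cA||\cB|)^M$ of them. Such a map is determined by $n$ independent sets of $Q_k$, the $i$-th consisting of the vertices whose image contains $i$. Korshunov and Sapozhenko \cite{KS} proved that $Q_k$ has $O(2^M)$ independent sets. Comparing the two counts and taking $M$-th roots gives the inequality.

\section{Pairs with a prescribed intersection size}\label{sect:nonzero}

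In this section, we prove Theorem~\ref{thm:nonzero}. We replace the indicator of $A\cap B=\varnothing$ by $z^{|A\cap B|}$, where $z$ lies on the unit circle. We then prove a two-point inequality and extend it to $n$ coordinates by Minkowski's inequality, following the standard scheme of Bonami \cite{Bonami} and Beckner \cite{Beckner}.

\begin{lemma}\label{lemma:two-point}
Let $|z|=1$ and $k\geq 2$, and set $\gamma=2-|1+z|$, $p=k/(k-1)$ and $K=2+2e^{-\gamma k/16}$. Then for all $u,v\in\mathbb{C}$,
\[|u+v|^k+|u+zv|^k\leq K\big(|u|^p+|v|^p\big)^{k-1}.\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $\{|u|,|v|\}=\{x,1-x\}$ with $0\leq x\leq 1/2$. The numbers $|u+v|^2$ and $|u+zv|^2$ lie in $[0,1]$, and their sum is at most
\[2|u|^2+2|v|^2+2|u||v||1+z|=2-2\gamma x(1-x)\leq 2-\gamma x.\]
By convexity, the sum of their $(k/2)$-th powers is at most $1+(1-\gamma x)^{k/2}\leq 1+y^{-4}$, where $y=e^{\gamma kx/8}\geq 1$. On the other hand, for every $w>0$, the AM--GM and H\"older inequalities give
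\[w^x\leq\big(xw^{1/k}+1-x\big)^k\leq(1+w)\big(x^p+(1-x)^p\big)^{k-1}.\]
So it suffices to find $w>0$ for which $R=(1+w)w^{-x}(1+y^{-4})$ is at most $K$.
\begin{itemize}
\item If $x\geq 1/8$, take $w=1$. Then $R=2+2e^{-\gamma kx/2}\leq K$.
\item If $x<1/8$ and $y>3/2$, take $w=1/4$. Then $R\leq\frac54\cdot 2^{1/4}\cdot\frac65<2$.
\item If $y\leq 3/2$, take $w=e^{-\gamma k/8}$. The convex function $y+y^{-3}$ is at most $2$ at both ends of $[1,3/2]$, so $R=(1+w)(y+y^{-3})\leq 2+2w\leq K$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
With the notation of Lemma~\ref{lemma:two-point}, let $F_\cA(B)=\sum_{A\in\cA}z^{|A\cap B|}$. We first show by induction on $n$ that every $\cA\subseteq 2^{[n]}$ satisfies
\begin{equation}\label{eq:moment}
\sum_{B\subseteq[n]}|F_\cA(B)|^k\leq K^n|\cA|^{k-1}.
\end{equation}
The case $n=0$ is clear. For $n\geq 1$, split $\cA$ as in \eqref{eq:split} and write $F_i=F_{\cA_i}$, a function on $2^{[n-1]}$. For $B\subseteq[n-1]$, we have $F_\cA(B)=F_0(B)+F_1(B)$ and $F_\cA(B\cup\{n\})=F_0(B)+zF_1(B)$. In terms of the $\ell_{k-1}$-norm, the induction hypothesis says that $\big\||F_i|^p\big\|_{k-1}\leq K^{\frac{n-1}{k-1}}|\cA_i|$. Hence, by Lemma~\ref{lemma:two-point} and the triangle inequality,
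\[\sum_{B\subseteq[n]}|F_\cA(B)|^k\leq K\,\big\||F_0|^p+|F_1|^p\big\|_{k-1}^{k-1}\leq K^n\big(|\cA_0|+|\cA_1|\big)^{k-1},\]
which is \eqref{eq:moment}.

We may assume that $\cA$ and $\cB$ are nonempty. Choose $A\in\cA$ and $B\in\cB$ uniformly and independently, and let $\varphi(z)=\E[z^{|A\cap B|}]$. By convexity and \eqref{eq:moment},
\begin{equation}\label{eq:bias}
|\varphi(z)|^k\leq\frac1{|\cB|}\sum_{B\in\cB}\frac{|F_\cA(B)|^k}{|\cA|^k}\leq\frac{K^n}{|\cA||\cB|}.
\end{equation}
Fourier inversion gives
\[c\leq\Pb\big[|A\cap B|=\lambda\big]\leq\int_{-1/2}^{1/2}|\varphi(e^{2\pi it})|\,dt.\]
The range $|t|<c/4$ contributes at most $c/2$, so $|\varphi(z)|\geq c/2$ for some $z=e^{2\pi it}$ with $c/4\leq|t|\leq 1/2$. For this $z$, we have $\gamma=4\sin^2(\pi t/2)\geq 4t^2\geq c^2/4$. Take $k=64c^{-2}\ln n\geq 2$. Then $K\leq 2+2/n$, and \eqref{eq:bias} gives
\[|\cA||\cB|\leq(2+2/n)^n(2/c)^k\leq e\cdot 2^n\,n^{64c^{-2}\ln(2/c)}.\qedhere\]
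\end{proof}

\section{Open problems}\label{sect:open}

Problem 6.1 of \cite{HMST} asks how the bound for nonzero intersections depends on the density $c$. For fixed $c$, Theorem~\ref{thm:nonzero} and Construction 2 leave a logarithmic gap in the exponent of $n$.

\begin{problem}
Under the assumptions of Theorem~\ref{thm:nonzero}, is $|\cA||\cB|\leq 2^nn^{O(1/c^2)}$?
\end{problem}

\end{document}
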